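# Thermal and Non-thermal Leptogenesis in Exponential $f(R)$ Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the interaction $(\partial_\mu R)J^\mu/M_*^2$ can generate the observed baryon asymmetry at a reheating temperature of $5\times10^{9}$ GeV for $M_*\simeq10^{15}$ GeV. This is five orders of magnitude below the decoupling temperature previously required in exponential $f(R)$ gravity. The asymmetry arises in the decay of the scalaron of an $R^2$ term. It needs only one right-handed neutrino with a real Yukawa coupling, and we obtain it in closed form. For this result the exponential term, with parameter $\beta\ge50$, is continued linearly below the curvatures of the late Universe. For the unmodified exponential term, we bound the thermal asymmetry for every $\beta$, with no ansatz for the scale factor, and construct a solution that reaches 49% of the bound. The reported restriction $\beta<2$ does not hold.

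## I. Introduction

The excess of matter over antimatter is measured by the baryon-to-entropy ratio [1],

$$\eta_b=\frac{n_b-n_{\bar b}}{s}\simeq8.7\times10^{-11}.\tag{1}$$

A dynamical explanation normally needs Sakharov's three ingredients [2]: violation of baryon or lepton number, violation of $C$ and $CP$, and a departure from equilibrium.

A time-dependent background can replace the last of these [3]. Davoudiasl et al. [4] proposed the interaction

$$I=\frac1{M_*^2}\int d^4x\sqrt{-g}\,(\partial_\mu R)J^\mu ,\tag{2}$$

where we take $J^\mu$ to be the lepton current. A slowly varying $R$ gives a chemical potential $\dot R/M_*^2$, and the equilibrium lepton asymmetry is

$$\eta_l^{\rm eq}=\frac{\kappa\dot R}{M_*^2T},\qquad\kappa=\frac{15g_l}{4\pi^2g_*}.\tag{3}$$

Here $g_l$ counts the charge-carrying states and $g_*=106.75$. In general relativity $\dot R$ vanishes for ideal radiation, which has motivated the study of $f(R)$ theories [5]. We consider

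$$S=\int d^4x\sqrt{-g}\left[\frac{M_P^2}{2}f(R)+\mathcal L_{\rm matter}\right]+I,\tag{4}$$

with $M_P=2.435\times10^{18}$ GeV.

Khan, Bassi and Adhikari [6] studied this problem for the exponential model [7]. With a power-law scale factor they found

$$\eta_l\propto\frac{T_D^5}{M_*^2M_P^3(2-\beta)^{3/2}},\tag{5}$$

and inferred $\beta<2$. Their decoupling temperature is $T_D\simeq1.4\times10^{16}$ GeV for $M_*=M_P$, which corresponds to $6\times10^{14}$ GeV at their other benchmark, $M_*=10^{15}$ GeV.

The thermal mechanism has also been examined in Starobinsky's $R^2$ theory [8]. Pizza [9] considered the radiation era. Whittingham [10] recently considered slow roll, and found that dilution and the lack of equilibrium obstruct agreement with Eq. (1). The backreaction of the operator is discussed in Refs. [11,12]. Mandel [13] treated finite reaction rates on prescribed backgrounds and showed that the linear response to a rapidly oscillating source is strongly suppressed.

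Our main result is that oscillations of $R$ do produce lepton number at second order in their amplitude. This effect is a $CP$ asymmetry in scalaron decay, and it does not decrease with the Hubble rate.

Several earlier ideas are close to ours. Gorbunov and Panin [14] produced right-handed neutrinos in scalaron decay, taking the $CP$ violation from complex Yukawa couplings. Dolgov et al. [15] found an asymmetry cubic in the amplitude of a derivatively coupled oscillating field. Singlet scalar couplings are known to contribute to the asymmetry in heavy neutrino decays [16]. The three-body decay used below has served as a source of heavy neutrinos [17], and loop-induced asymmetries in scalar decays appear in Ref. [18]. The use of a resonance width as an absorptive phase is also known [19]. To our knowledge, the decay asymmetry induced by Eq. (2) has not been obtained before.

Section II gives the field equations. In Section III we first bound the thermal asymmetry, and then calculate the asymmetry from scalaron decay. Section IV contains our conclusions.

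## II. Field equations

We use the metric $ds^2=dt^2-a^2d\mathbf x^2$ and choose the sign of $R$ to be positive in de Sitter space:

$$R=6(\dot H+2H^2)=\frac{6}{a^2}\frac{d}{dt}(a^2H).\tag{6}$$

The gravitational function is

$$f(R)=R+\frac{R^2}{6m^2}+f_\Lambda(R),\qquad f_\Lambda=-2\Lambda\left(1-e^{-\beta R/2\Lambda}\right),\tag{7}$$

with $\Lambda,\beta>0$. The function used in Ref. [6] has $m=\infty$. A finite $m$ is the standard remedy for the curvature singularities of such models [20]. We impose the usual viability condition $F\equiv f'(R)>0$. Neglecting the backreaction of $I$, the $tt$ and trace equations are

$$H^2F+H\dot F=\frac{\rho}{3M_P^2}+\frac{RF-f}{6},\tag{8}$$

$$3(\ddot F+3H\dot F)+2f-RF=\frac{\rho-3p}{M_P^2}.\tag{9}$$

The factor $2-\beta$ in Eq. (5) was obtained in the limit $R/\Lambda\to0$. On the background of Ref. [6], however, $|R|/\Lambda>10^{100}$ at decoupling, so that limit does not apply. What matters in the early Universe is whether $R$ can become negative. We distinguish two cases.

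**The unmodified model.** Let Eq. (7) hold for all $R$, with $m$ finite or infinite. If $R\le0$, then $F>0$ requires $\beta e^{\beta|R|/2\Lambda}<1$. Hence $R>0$ for $\beta\ge1$, and $R>-(2\Lambda/\beta)\ln(1/\beta)$ for $\beta<1$. At nucleosynthesis $\Lambda/H^2<10^{-33}$, so we drop terms of order $\Lambda$ at fixed $\beta$. Equation (6) then gives

$$\frac{d}{dt}(a^2H)\ge0\tag{10}$$

for any matter content, including an axion.

Suppose that at $T_B=3$ MeV, where $g_B=10.75$, the expansion rate does not exceed the standard value $H_{\rm GR}=\sqrt{\rho_{\rm rad}/3M_P^2}$. Suppose also that the plasma entropy is conserved between leptogenesis and $T_B$, so that $aTg_*^{1/3}$ is constant. Then

$$H\le\bar H\equiv H_{\rm GR}(T_B)\frac{a_B^2}{a^2}=\left(\frac{g_*}{g_B}\right)^{1/6}H_{\rm GR}(T)\simeq5.02\,\frac{T^2}{M_P}.\tag{11}$$

Moreover, $h\equiv H/\bar H$ is a nondecreasing function of time.

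**The continued model.** For large $\beta$, the late-time solution with pressureless matter has $R\simeq4\Lambda+\rho/M_P^2$. It is therefore unchanged if, for $R<3\Lambda$, we replace $f_\Lambda$ by its tangent line at $3\Lambda$. After this replacement,

$$f''\ge\frac1{3m^2},\qquad|f_\Lambda'|\le\Delta\equiv\beta e^{-3\beta/2}.\tag{12}$$

Using $R=3m^2(F-1-f'_\Lambda)$, Eq. (9) becomes

$$\ddot F+3H\dot F+m^2(F-1)=\frac{\rho-3p}{3M_P^2}+m^2f_\Lambda'+\frac{Rf_\Lambda'-2f_\Lambda}{3}.\tag{13}$$

Since $F>0$ implies $R>-3m^2$, the last two terms are bounded by $2m^2\Delta+O(\Lambda)$. Over a time $t$, such a force changes the oscillation amplitude of $F$ by at most about $2mt\Delta$.

We will find that reheating is complete by $mt\sim10^{13}$, and that the amplitude is about $10^{-12}$ when most scalarons decay. For $\beta\ge50$ we have $\Delta<1.4\times10^{-31}$, so the change is below $10^{-17}$. Inflation and reheating are then those of the Starobinsky model, with $m\simeq3\times10^{13}$ GeV.

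## III. Gravitational leptogenesis with exponential $f(R)$ gravity

### A. Largest thermal asymmetry in the unmodified model

We describe freeze-out by the Boltzmann equation

$$\dot\eta_l=-\Gamma(T)\left(\eta_l-\eta_l^{\rm eq}\right),\tag{14}$$

in an expanding universe with $T\propto1/a$ while the reactions are active. Define

$$\tau(t)=\int_t^\infty\Gamma\,dt',\qquad K=\frac{\Gamma e^{-\tau}}{T},\qquad\nu=\frac{d\ln(\Gamma/T)}{d\ln T}.$$

The final asymmetry is $(\kappa/M_*^2)\int K\dot R\,dt$, plus the surviving initial value. We integrate by parts and assume that the boundary terms are negligible. At the initial time this means either that the initial state is washed out, as in the equilibrium scenario, or that $\eta_l$ and $R$ both vanish.

Since $\dot K=K(\Gamma-\nu H)$ and $R\,dt=6\bar H\,dh$, we obtain

$$\eta_l=-\frac{6\kappa}{M_*^2}\int\frac{\Gamma\bar H}{T}\,e^{-\tau}\left(\Gamma-\nu h\bar H\right)dh .\tag{15}$$

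The measure $dh$ is nonnegative and has total mass at most one. Equation (11) also gives $\tau\ge\bar\tau\equiv\int_0^T(\Gamma/\bar H)\,dT'/T'$. Therefore

$$|\eta_l|\le\frac{6\kappa}{M_*^2}\,\sup_T\left[\frac{\Gamma\bar H}{T}e^{-\bar\tau}\left(\Gamma+|\nu|\bar H\right)\right],\tag{16}$$

where the supremum runs over the temperatures reached. This holds for any rate, including neutrino or sneutrino inverse decays, however large $\dot R/H^3$ becomes.

The bound can be sharpened for $\Gamma\propto T^{n+2}$ with $n>0$. Define $T_D$ by $\Gamma=\bar H$, and put $x=\Gamma/\bar H=(T/T_D)^n$. Then $\bar\tau=x/n$, and Eq. (15) reads

$$\eta_l=-\frac{6\kappa\bar H^3(T_D)}{M_*^2T_D}\,\mathcal I,\qquad\mathcal I=\int x^{1+5/n}e^{-\tau}\left[x-(n+1)h\right]dh.\tag{17}$$

The function $w(x)=x^{1+5/n}e^{-x/n}$ increases up to $x=n+5$ and decreases afterwards. Along any solution, $x$ is a nonincreasing function of $h$. Set $\hat x=\max(x,n+5)$, and extend it to $0\le h\le1$ as a nonincreasing function that is at least $n+5$.

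The integrand of $\mathcal I$ is at most $w(\hat x)[\hat x-(n+1)h]$, which is nonnegative. Thus

$$\mathcal I\le\int_0^1w(\hat x)\left(\hat x-\frac{n+1}2\right)dh+(n+1)\int_0^1w(\hat x)\left(\frac12-h\right)dh.\tag{18}$$

The second integral is nonpositive, because $w(\hat x)$ is nondecreasing in $h$. In the other direction,

$$-\mathcal I\le\frac{n+1}{2}\,w(n+5)<w(n+5)\left(n+5-\frac{n+1}2\right).$$

Combining the two estimates gives, for every $\beta$,

$$|\eta_l|\le6\kappa C_n\frac{\bar H^3(T_D)}{M_*^2T_D},\qquad C_n=\max_{x>0}\,w(x)\left(x-\frac{n+1}2\right).\tag{19}$$

The $\Delta L=2$ scatterings of the seesaw model have $n=1$. The maximum is then at $x=4+\sqrt{10}$, so $C_1\simeq645$ and

$$|\eta_l|\le1.74\times10^3\,g_l\,\frac{T_D^5}{M_*^2M_P^3}.\tag{20}$$

Take $g_l\le13$, the sum of $(B-L)^2$ over the Standard Model fermions, and the sphaleron factor $28/79$ [21]. For $M_*=10^{15}$ GeV, Eq. (1) then requires $T_D\ge1.7\times10^{14}$ GeV.

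To see that the bound is nearly optimal, we use a scalaron reflection of the kind described in Ref. [20]. We work in the radiation era, in the limit $\Gamma,H\ll m\ll T$. For $F<1$, the curvature is of order $\Lambda$ up to a logarithm. Hence $h$ is constant, and Eq. (8) reduces to $d(aF)/da=H_{\rm GR}^2/H^2$. With $h_0=(g_B/g_*)^{1/3}\simeq0.465$, two solutions are

$$
\begin{aligned}
h&=h_0,& F&=\frac1{h_0}-\left(\frac1{h_0}-1\right)\frac{a_r}{a},&&(1-h_0)a_r<a<a_r,\\
h&=1,& F&=h_0+(1-h_0)\frac{a_r}{a},&&a>a_r.
\end{aligned}\tag{21}
$$

The first reaches $F=1$ at $a_r$ with $\dot F=(1-h_0)\bar H$. For $F>1$ we have $R=3m^2(F-1)$, and Eq. (9) reverses $\dot F$ in a time $\pi/m$. During this time $H$ rises by $\int R\,dt/6=(1-h_0)\bar H$, so the first solution joins the second. Afterwards $H_{\rm GR}^2/\bar H^2$ rises to one at $T_B$. Thus $F$ stays below one, and the expansion rate at $T_B$ is standard.

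Starting with $\eta_l=0$ on the first branch, Eq. (17) gives

$$\mathcal I=(1-h_0)\,w(x_r)\left[x_r-\frac{(n+1)(1+h_0)}2\right].\tag{22}$$

For $n=1$ and $x_r=4+\sqrt{10}$, this is $0.49\,C_1$. The solution exists for every $\beta>0$ and its asymmetry is independent of $\beta$. Leptogenesis therefore places no upper bound on $\beta$.

### B. Lepton asymmetry in scalaron decay

In the continued model, $R$ oscillates through both signs after inflation, and Eq. (19) does not apply. We add to the Standard Model a right-handed neutrino with real $\lambda$ and $M<m/2$:

$$\mathcal L_{\rm matter}\supset-\xi R\,\Phi^\dagger\Phi-\left(\lambda\,\bar\ell\tilde\Phi N_R+\frac M2\overline{N_R^c}N_R+{\rm h.c.}\right).\tag{23}$$

Here $\Phi$ is the Higgs doublet. The current is

$$J^\mu=J^\mu_{\rm SM\ leptons}+q\,\bar N_R\gamma^\mu N_R .\tag{24}$$

The usual assignment is $q=1$, but we keep $q$ and $\xi$ arbitrary. We work to leading order in $\lambda^2$ and in the Standard Model couplings, at fixed $M/m$. We assume $m-2M\gg\Gamma_N=\lambda^2M/8\pi$, and define

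$$\alpha=\frac{6m^2}{M_*^2}\ll1,\qquad\zeta=1-6\xi,\qquad v=\sqrt{1-\frac{4M^2}{m^2}}.\tag{25}$$

**Couplings.** After an integration by parts, the $R$, $R^2$ and current terms of the action are equivalent to

$$\frac{M_P^2}{2}\left[FR-\frac{3m^2}2\left(F-1+\frac{2\nabla_\mu J^\mu}{M_P^2M_*^2}\right)^2\right],\tag{26}$$

as one checks by eliminating the auxiliary field $F$. The term linear in $J$ is $(\partial_\mu\theta)J^\mu$, with $\theta=3m^2(F-1)/M_*^2$. The quadratic term is a $CP$-even contact operator of dimension eight. Its scale $(M_PM_*^2/m)^{1/2}\sim10^{17}$ GeV is far above $m$, and we neglect it.

Write $F=e^{2\sigma}$ with $\sigma=\varphi/(\sqrt6M_P)$. In the Einstein frame, $\varphi$ is the canonical scalaron of mass $m$, and $\theta=\alpha\sigma$ to first order. Canonical normalization of the matter fields replaces $M$ by $Me^{-\sigma}$ and gives the on-shell coupling $\zeta m^2\sigma\Phi^\dagger\Phi$.

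We remove $(\partial_\mu\theta)J^\mu$ by rotating each lepton field by $\theta$ times its charge. This multiplies $\lambda$ by $e^{i(q-1)\theta}$ and $M$ by $e^{2iq\theta}$. The anomaly adds loop-suppressed gauge-boson couplings that conserve $B-L$. With $N=N_R+N_R^c$, the terms linear in the scalaron are

$$\mathcal L_{\rm int}=\sigma\left[\zeta m^2\Phi^\dagger\Phi+\frac M2\bar N(1-2iq\alpha\gamma_5)N+\left(i\lambda(1-q)\alpha\,\bar\ell\tilde\Phi P_RN+{\rm h.c.}\right)\right].\tag{27}$$

A $CP$ transformation reverses the sign of $\alpha$. The decays to $\Phi\bar\Phi$ and $NN$ give the known width [14],

$$\Gamma_\varphi=\frac{m^3D}{48\pi M_P^2},\qquad D=\zeta^2+\frac{M^2v^3}{2m^2},\tag{28}$$

up to terms of order $\alpha^2$.

**Amplitude.** Consider $\varphi(P)\to N(p)\,\ell(k)\,\Phi(k')$ and its $CP$ conjugate. The final $N$ later decays equally to leptons and antileptons. The net lepton number per unit time is therefore the difference $\Delta\Gamma$ of these two rates. An event with two on-shell neutrinos enters twice, once for each neutrino, as it must when their lepton numbers are added.

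Let $Q=k+k'$ and $y=(k+p)^2\ge M^2$. Higgs exchange, the contact vertex and neutrino exchange give

$$\mathcal A=\frac{\lambda}{\sqrt6M_P}\,\bar u_\ell P_R\left[\frac{\zeta m^2}{y}+i(1-q)\alpha+\frac{M}{\gamma\cdot Q-M}(1-2iq\alpha\gamma_5)\right]v_N .\tag{29}$$

With the projectors $\Pi_\pm=\frac12\left(1\pm\gamma\cdot Q/\sqrt{Q^2}\right)$, the propagator splits as

$$\frac1{\gamma\cdot Q-M}=\frac{\Pi_+}{\sqrt{Q^2}-M}-\frac{\Pi_-}{\sqrt{Q^2}+M}.$$

Define $X=\bar u_\ell P_Rv_N$ and $Z=\bar u_\ell\,(\gamma\cdot Q)P_Lv_N$. Including the width at the pole, we have

$$\mathcal A=\frac{\lambda}{\sqrt6M_P}\left[\frac{Ma_+}{\sqrt{Q^2}-M+i\Gamma_N/2}+b\right],\tag{30}$$

where

$$a_\pm=\frac12\left[(1-2iq\alpha)X\pm(1+2iq\alpha)\frac{Z}{\sqrt{Q^2}}\right],\qquad b=\left[\frac{\zeta m^2}y+i(1-q)\alpha\right]X-\frac{Ma_-}{\sqrt{Q^2}+M}.\tag{31}$$

The spin sums are all real:

$$\sum|X|^2=y-M^2,\qquad\sum|Z|^2=2Q^2\,k'\!\cdot p,\qquad\sum ZX^*=-MQ^2.\tag{32}$$

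The coupling $\alpha$ occurs only in the combination $i\alpha$. Hence $\sum|a_+|^2$, $\sum|b|^2$ and ${\rm Re}\sum a_+b^*$ are even in $\alpha$ and cancel in $\Delta\Gamma$.

The squared resonant term is enhanced by $1/\Gamma_N$, so its one-loop corrections are formally of the order we need. They also cancel. At each $Q^2$ this term factorizes into the production and decay of a spin-$\frac12$ state. After integration over the decay angles, the decay factor is proportional to the unit matrix in spin space. It does not contain $\alpha$, and it is the same for $\ell\Phi$ and $\bar\ell\bar\Phi$. The difference therefore vanishes for any production amplitude.

Only the interference with the absorptive part of the pole remains. For a narrow resonance, the part of the squared amplitude odd in $\alpha$ is

$$\sum|\mathcal A|^2_{\rm odd}=\frac{\lambda^2}{6M_P^2}\,4\pi M^2\,\delta(Q^2-M^2)\;{\rm Im}\sum a_+b^* .\tag{33}$$

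At $Q^2=M^2$, Eq. (32) gives

$$\sum a_+X^*=\frac{y-2M^2}2-iq\alpha y,\qquad{\rm Im}\sum a_+a_-^*=-2q\alpha M^2 .$$

It follows that

$${\rm Im}\sum a_+b^*=-\alpha\left[q\zeta m^2+\frac{1-q}2(y-2M^2)-qM^2\right].\tag{34}$$

Averaging over the lepton direction in the rest frame of $Q$ gives $\langle y\rangle=M^2+p\cdot Q=m^2/2$. Thus

$$\left\langle{\rm Im}\sum a_+b^*\right\rangle=-\frac{\alpha m^2}4\,\mathcal B,\qquad\mathcal B=v^2+q(4\zeta-1).\tag{35}$$

At the pole, the three-body phase space is $(v/8\pi)(dQ^2/2\pi)(1/8\pi)$. We multiply by $1/2m$, by 2 for weak isospin, and by 2 for the difference of the conjugate channels. This yields

$$\Delta\Gamma=-\frac{\lambda^2\alpha\,M^2m\,v\,\mathcal B}{384\pi^2M_P^2}.\tag{36}$$

The lepton number produced per scalaron, $\epsilon=\Delta\Gamma/\Gamma_\varphi$, is therefore

$$\boxed{\;\epsilon=-\frac{3\lambda^2}{4\pi}\,\frac{M^2}{M_*^2}\;\frac{v\left[v^2+3q(1-8\xi)\right]}{(1-6\xi)^2+M^2v^3/(2m^2)}\;}\tag{37}$$

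This is our main result. It contains no power of $H$, $T$ or $1/M_P$.

**Checks.** The calculation passes three tests.

1. At $\alpha=0$ and $Q^2=M^2$, one has $\sum|a_+|^2=m^2v^2/4$. The resonant terms of the two conjugate channels then sum to $mM^2v^3/(48\pi M_P^2)$. This is $2\Gamma(\varphi\to NN)$, as the counting above requires.

2. Keeping the derivative vertices, instead of rotating the fields, gives the same amplitude (29). For the terms proportional to $q$, this follows from
$$\frac{1}{\gamma\cdot Q-M}\,(\gamma\cdot P)\gamma_5v_N=\left(1+\frac{2M}{\gamma\cdot Q-M}\right)\gamma_5v_N .$$

3. For $q=1$ and $\xi=1/6$, the scalaron couples only through the lepton-number-violating mass. The Nanopoulos–Weinberg theorem [22] then forbids a rate difference at order $M^2$. Indeed $\mathcal B=-4M^2/m^2$ in this case, and $\Delta\Gamma$ starts at order $M^4$.

### C. Baryon asymmetry and seesaw parameters

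Define the reheating temperature by

$$T_R=\left(\frac{90}{\pi^2g_*}\right)^{1/4}\sqrt{\Gamma_\varphi M_P}\simeq4.6\times10^9\sqrt D\ {\rm GeV}.\tag{38}$$

A nonrelativistic species that dominates the Universe and then decays releases an entropy per particle of $1.83\,g_*^{1/4}m/(\sqrt{8\pi}\,M_P\Gamma_\varphi)^{1/2}$ [23]. The number of decayed scalarons per unit final entropy is thus $0.70\,T_R/m$. This includes all dilution during reheating.

For $D$ of order one and $M\gtrsim5\times10^{12}$ GeV, the vacuum result (37) applies and the asymmetry survives:

- Only a fraction of order $(T_R/T)^4$ of the scalarons decay at temperatures above $T$. Most decays therefore occur at $T\sim T_R\ll M$.
- The decay products have occupation numbers of order $H/m$, so Bose enhancement and Pauli blocking are negligible.
- The neutrinos decay promptly, since $\Gamma_N\gg\Gamma_\varphi\simeq30D$ GeV for the couplings below.
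- Inverse decays are suppressed by $e^{-M/T}$, with $M/T_R\gtrsim10^3$.
- The $\Delta L=2$ scatterings have $\Gamma/H\sim T/(10^{13}\,{\rm GeV})$ for the measured neutrino mass scale [24]. This is below $10^{-3}$ at $T_R$.

Sphalerons then give $\eta_b=-(28/79)(0.70\,T_R/m)\,\epsilon$, or

$$\eta_b\simeq9.2\times10^{-6}\;\lambda^2\,\frac{M^2}{M_*^2}\,\frac{v\,\mathcal B}{\sqrt D}.\tag{39}$$

For $q=1$ and $\xi=0$ this is positive with the sign chosen in Eq. (2). The observed value (1) is obtained, for example, with

$$M_*=10^{15}\ {\rm GeV},\qquad M=1.3\times10^{13}\ {\rm GeV},\qquad\lambda\simeq0.19,\qquad T_R\simeq4.7\times10^9\ {\rm GeV}.\tag{40}$$

The coupling can also be fixed by neutrino data. Take the seesaw Yukawa matrix with a trivial Casas–Ibarra rotation [25], so that each heavy neutrino generates one light mass. This accommodates the measured masses and mixings. Its columns are orthogonal, so the usual one-loop asymmetries of heavy neutrino decay vanish.

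Let $N$ generate the mass $0.05$ eV, and let the other heavy neutrinos lie above $m$. Then $\lambda^2=(0.05\,{\rm eV})M/(174\,{\rm GeV})^2$. For $q=1$ and $\xi=0$, Eqs. (1) and (39) determine the cutoff:

| $M$ (GeV) | $\lambda^2$ | $v$ | $M_*$ (GeV) |
|---|---|---|---|
| $5\times10^{12}$ | 0.0083 | 0.94 | $2.8\times10^{14}$ |
| $1.0\times10^{13}$ | 0.017 | 0.75 | $6.8\times10^{14}$ |
| $1.3\times10^{13}$ | 0.021 | 0.50 | $7.9\times10^{14}$ |

In each row $T_R\ll M<m\ll M_*$ and $\alpha<0.07$, so the effective theory is under control. A smaller cutoff overproduces baryons. For this seesaw spectrum, the last column is therefore also a lower bound on $M_*$ within the range $\alpha\ll1$, unless another source cancels the asymmetry.

## IV. Discussion and conclusion

With the unmodified exponential term, positivity of the gravitational coupling forbids appreciable negative curvature. This limits the thermal asymmetry to a multiple of $T_D^5/(M_*^2M_P^3)$ for power-law rates, whatever the expansion history. For $\Delta L=2$ scatterings, Eqs. (19) and (22) determine the largest coefficient to within a factor of about two. It does not depend on $\beta$. These statements assume the single-rate equation (14), conserved entropy, and no excess expansion rate at nucleosynthesis.

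When the curvature is free to oscillate, the same operator acts as a $CP$-odd coupling of the scalaron. Its interference with the ordinary gravitational couplings gives the asymmetry (37). At $M_*=10^{15}$ GeV, the required temperature falls from the $6\times10^{14}$ GeV implied by Ref. [6] to $5\times10^9$ GeV. The obstacles found in Ref. [10] do not arise, because no equilibrium is needed and the lepton number is produced by the same decays as the entropy. The result also holds in the Starobinsky model with a cosmological constant, which is the limit $\beta\to\infty$.

The decay mechanism has limits. We have established it for the continued model with $\beta\ge50$, whose late-time expansion is indistinguishable from $\Lambda$CDM. It does not cover the fit $\beta\simeq0.8$ of Ref. [26], and it does not reach $M_*=M_P$ with perturbative $\lambda$. We have not calculated its supersymmetric version.

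Dark matter plays no part in the mechanism. If a light, minimally coupled axion is included, it adds $1/4$ to $D$ and is produced as dark radiation, whose share must be reduced by raising $|\zeta|$. This does not suppress the baryon asymmetry, since for $q=1$ the factor $|\mathcal B|/\sqrt D$ in Eq. (39) tends to 4.
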